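# Phase locking beyond the linear regime: a transport law for the sine-Gordon field of trapped tunnel-coupled quasi-condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two tunnel-coupled one-dimensional Bose gases in a harmonic trap relax to a phase-locked state. Within the sine-Gordon description, this has been observed in simulations and derived for the linearised equation, although linearisation fails for the phase itself on the locking timescale. Here we prove locking for the nonlinear field equation. The coarse-grained value of $1-\cos\varphi$ is carried along a family of rays and diluted by the Jacobian of their flow, for each realisation of the initial noise separately. Let $\alpha$ be the initial amplitude and $\kappa$ the ratio of the locking time to the inverse Josephson frequency. Linearisation requires $\kappa\alpha^2\ll1$, whereas our error bound vanishes as a power of $\kappa$ for $\kappa\alpha^2$ as large as $c\ln\kappa$. For still larger $\kappa\alpha^2$, the law can fail only if the field or its scaled derivatives become of order one somewhere. We obtain the locking profile of the whole cloud, the locking rate for density-dependent couplings, and the absence of locking in a box. Non-reflecting edges are covered at every fixed time in trap units, and arbitrary edges until their first signal arrives.

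## I. Introduction

A pair of elongated quasi-condensates joined by tunnelling provides a laboratory version of the sine-Gordon model, with the relative phase $\varphi$ as its field [1,2]. When a phase difference is imprinted and the tunnelling is switched on, the Josephson oscillations die out and the phases lock [3]. The homogeneous theory predicts only partial rephasing [4,5].

The longitudinal trap has been identified as the cause. Mennemann et al. [6] reproduced the experiment with three-dimensional classical-field simulations and solved the linearised trapped problem in spheroidal functions. Fitos and Takács [7] showed numerically, using the truncated Wigner approximation (TWA), that the inhomogeneous sine-Gordon model already locks. In subsequent work [8] they reduced the linearised equation near the trap centre to an inverted oscillator, and found that $\langle\varphi^2\rangle$ decays there as $1/\cosh(\omega_\parallel t/\sqrt2)$. Generalised hydrodynamics offers another approach to the trapped model [9], but it assumes local relaxation to a generalised equilibrium.

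The linear calculation leaves a gap. Uniform Josephson oscillations are modulationally unstable [10]. In the simulations of Ref. [8], linear theory accordingly fails for $\langle\varphi\rangle$, yet it still describes the slow drift of $\langle\cos\varphi\rangle$. To our knowledge, no derivation shows that this drift survives the nonlinearity.

In this paper we give such a derivation, with error bounds and without any assumption of local equilibrium. For a one-dimensional gas the result is

$$
\overline{1-\cos\varphi}\,(t,z)\simeq\frac{1-\cos\varphi(0,z_0)}{2\,\partial z/\partial z_0}.
\tag{1.1}
$$

The bar denotes a local space-time average, and $z(t,z_0)$ is the path of a relative phonon released from rest at $z_0$. The precise statements are Theorems 1 and 2.

The proof adapts the modulated energy method of Brenier [11], which Salvi applied to the complex Klein–Gordon field [12]. Our field is real, so it has no conserved particle number, and its self-interaction is attractive. We overcome the first difficulty with the classical Bäcklund transformation and its conservation laws [13], previously used in soliton stability proofs [14]. We overcome the second with a concentration estimate, similar in spirit to the inequality of Otto and Villani relating entropy, transport distance and Fisher information [15].

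Section II introduces the model and states the results. Section III develops the ingredients of the proof, and Section IV combines them. Section V evaluates the law for particular traps and compares it with earlier work. Section VI contains our conclusions, and Appendix A lists the experimental parameters.

## II. Model and methodology

### A. The effective 1D description

Let $\rho_0(z)$ be the density of each condensate, $J(z)$ the tunnel coupling and $g(z)=\partial\mu/\partial\rho_0$. The relative mode has the Hamiltonian

$$
H=\int dz\Big[g\,\delta\rho^2+\frac{\hbar^2\rho_0}{4m}(\partial_z\varphi)^2+2J\rho_0(1-\cos\varphi)\Big].
\tag{2.1}
$$

We omit the coupling to the common mode, which Ref. [7] found negligible before the revivals. The local sound velocity and Josephson frequency satisfy $c^2=g\rho_0/m$ and $\hbar^2\omega_J^2=4Jg\rho_0$.

We measure time in a unit $t_0$ set by the trap and use the coordinate $dx=dz/(ct_0)$. Every TWA trajectory then solves

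$$
\varphi_{tt}-\frac1w(w\varphi_x)_x+\kappa^2M^2\sin\varphi=0.
\tag{2.2}
$$

Here $\kappa=\omega_J(0)t_0$, $M(x)=\omega_J/\omega_J(0)$, and $w(x)\propto\sqrt{\rho_0/g}$ is the Luttinger parameter divided by its central value $K_0$.

For constant $g$ and $J$, write $\rho_0\propto f(Z)$ with $Z=z/R$ and $f(0)=1$, and take $t_0=R/c(0)$. Then $M=w=\sqrt f$. The harmonic trap has

$$
f=1-Z^2,\qquad Z=\sin x,\qquad M=w=\cos x,\qquad t_0=\sqrt2/\omega_\parallel .
$$

### B. Rays and edges

We assume that $M$ and $w$ are smooth and positive on a neighbourhood of $I=[-x_*,x_*]$, and that $\ln M$ is concave there. Fix $d>0$ and define

$$
\Delta=\{t\ge0,\ t+|x|\le x_*\},\qquad \Omega=\{t\ge0,\ t+|x|\le x_*-2d\}.
$$

By causality, nothing outside $I$ affects the solution in $\Delta$.

When $M=\sqrt f$, we have $(\ln M)_x=d\sqrt f/dZ$. The concavity assumption therefore holds for the Thomas–Fermi profile of any smooth convex trap.

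For the exact parabola, any $x_*<\pi/2$ is allowed, whatever happens at the edges. The Thomas–Fermi approximation fails in a thin layer near each edge. Suppose we modify $\sqrt f$ in this layer so that it stays smooth and concave but vanishes with finite slope. Then $x=\int dZ/\sqrt f$ diverges at the edge, and $x_*$ can be arbitrarily large. We call such edges *non-reflecting*. The layer may be arbitrarily thin, but it is held fixed as $\kappa\to\infty$.

The ray $X(t,\xi)$ and its rapidity $\vartheta(t,\xi)$ are defined by

$$
X_t=\tanh\vartheta,\qquad \vartheta_t=-(\ln M)'(X),\qquad X(0,\xi)=\xi,\qquad \vartheta(0,\xi)=0.
\tag{2.3}
$$

Along a ray, $M(X)\cosh\vartheta=M(\xi)$. Differentiating (2.3) with respect to $\xi$ gives

$$
\partial_tX_\xi=\frac{\vartheta_\xi}{\cosh^2\vartheta},\qquad \partial_t\vartheta_\xi=-(\ln M)''\,X_\xi .
\tag{2.4}
$$

Both coefficients are non-negative, so $X_\xi\ge1$. After extending $\ln M$ concavely to the line, we see that exactly one ray passes through each point of $\Delta$.

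### C. The initial state and the locking law

We describe the initial data by an amplitude $\alpha$ and a small parameter $\delta$, with $\kappa^{-1/2}\le\alpha\le\delta$. At $t=0$ we require

$$
\frac1\delta\int_{I'}\varphi^2\,dx\le\alpha^2\quad\text{for every interval }I'\subset I\text{ of length }\delta,
\tag{2.5}
$$

$$
\frac1{\kappa^2}\int_I(\varphi_t^2+\varphi_x^2)\,dx\le\alpha^2\delta^2 .
\tag{2.6}
$$

The strength of the nonlinearity is measured by

$$
\Lambda=\kappa\alpha^2\ge1 .
$$

Indeed, a uniform oscillation of small amplitude $\alpha$ has a frequency shift $\Lambda/16$ in our units, and its modulational instability grows at the same rate. Perturbation theory around the linear solution therefore needs $\Lambda\ll1$.

A uniform imprint $\varphi_0$ satisfies (2.5) and (2.6) with $\alpha=\delta=|\varphi_0|$. So does $\varphi=\alpha\psi(\kappa\alpha x)$, $\varphi_t=0$, with $\delta=O(\alpha)$, for any smooth $\psi$ with $|\psi|,|\psi'|\le1$. Modulations of relative size one at the unstable wavelengths are thus allowed.

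Define the predicted profile by

$$
\mathcal P\big(t,X(t,\xi)\big)=\frac{w(\xi)}{2\,w(X)\,X_\xi}\,\big[1-\cos\varphi(0,\xi)\big].
\tag{2.7}
$$

For constant $g$ we have $w\,dx\propto dz$, and (2.7) reduces to (1.1). For a $C^1$ function $\chi$ on $t\ge0$ that vanishes outside $\Omega$, put

$$
\mathcal R[\chi]=\iint\chi\,\big(1-\cos\varphi-\mathcal P\big)\,dt\,dx .
$$

All constants below, including those implied by $\lesssim$, depend only on $M$, $w$, $x_*$ and $d$.

**Theorem 1.** *There is a constant $C$ such that every smooth solution of (2.2) satisfying (2.5), (2.6) and $\delta e^{C\Lambda}\le1$ obeys*

$$
|\mathcal R[\chi]|\le\alpha^2\,\delta e^{C\Lambda}\,\|\chi\|_{C^1}.
\tag{2.8}
$$

The signal itself is of order $\alpha^2$. If $\delta=\kappa^{-\beta}$ with $0<\beta<1/2$, and $\Lambda\le\beta\ln\kappa/(2C)$, the relative error is $O(\kappa^{-\beta/2})$. The averaging window may then also shrink as a power of $\kappa$.

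The second theorem places no upper limit on $\Lambda$, so it applies at fixed small amplitude in arbitrarily long clouds. In exchange, it assumes a bound on the solution.

**Theorem 2.** *There is a constant $C$ with the following property. Suppose that a smooth solution satisfies (2.5) and (2.6), and that $|\varphi|+\kappa^{-1}(|\varphi_t|+|\varphi_x|)\le\eta$ throughout $\Delta$, where $\delta+\eta\le1/C$. Then*

$$
|\mathcal R[\chi]|\le C\alpha^2(\delta+\eta)\,\|\chi\|_{C^1}.
\tag{2.9}
$$

### D. The truncated Wigner average

Suppose that random initial data satisfy (2.5) and (2.6) with probability at least $1-p$. Suppose also that

$$
\mathcal E=\int_I\big[\varphi^2+\kappa^{-2}(\varphi_t^2+\varphi_x^2)\big]dx
$$

obeys $\langle\mathcal E^2\rangle\lesssim\alpha^4$. Energy can only leave $\Delta$, so $|\mathcal R[\chi]|\lesssim\mathcal E\|\chi\|_\infty$ for every realisation. By the Cauchy–Schwarz inequality, (2.8) holds for the ensemble average with an additional error $O(\alpha^2\sqrt p\,\|\chi\|_\infty)$.

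For example, take $\varphi=\varphi_0+\nu(x)$, with $(\nu,\varphi_t)$ centred Gaussian and $\langle\nu^2\rangle\le\varsigma^2$. By Jensen's inequality, the mean $\nu^2_{I'}$ of $\nu^2$ over any interval $I'$ satisfies $\langle\exp(\nu^2_{I'}/4\varsigma^2)\rangle\le\sqrt2$. A union bound over $O(1/\delta)$ intervals gives (2.5) with probability $1-O(\delta)$, provided that

$$
\alpha^2\ge4\varphi_0^2+32\,\varsigma^2\ln(1/\delta).
$$

Markov's inequality gives (2.6) with probability $1-\delta$ if the mean of its left side is at most $\alpha^2\delta^3$. Vacuum noise with a mode cutoff meets these conditions when $K_0$ is large enough.

## III. Breaking down the dynamics

### A. The comoving frame

Equation (2.2) follows from the action of a sine-Gordon field of constant mass $\kappa$ in the metric $M^2(dt^2-dx^2)$, with the Lagrangian multiplied by $w$. In the coordinates $(t,\xi)$,

$$
M(\cosh\vartheta\,dt-\sinh\vartheta\,dx)=\frac{M}{\cosh\vartheta}\,dt-M\sinh\vartheta\,X_\xi\,d\xi .
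$$

This form is closed by (2.3) and (2.4). It therefore equals $d\tau$, where $\tau$ is the proper time along the rays. Since also $M(\cosh\vartheta\,dx-\sinh\vartheta\,dt)=M(\xi)X_\xi\,d\xi$, we have

$$
M^2(dt^2-dx^2)=d\tau^2-a^2d\xi^2,\qquad a=M(\xi)X_\xi .
\tag{3.1}
$$

Set $\epsilon=1/\kappa$, $s=\kappa\tau$, $y=\kappa\xi$ and $\nabla=a^{-1}\partial_y$. The field equation becomes

$$
\varphi_{ss}+\gamma\varphi_s-\nabla^2\varphi-b\nabla\varphi+\sin\varphi=0,
\tag{3.2}
$$

where

$$
h=\partial_s\ln a,\qquad \gamma=\partial_s\ln(wa),\qquad b=\nabla\ln w,\qquad \partial_s\nabla=\nabla\partial_s-h\nabla .
$$

The coefficients $h,\gamma,b$ are $O(\epsilon)$, and their first derivatives are $O(\epsilon^2)$. Our assumptions give $\epsilon\le\alpha^2\le\delta^2$, so $\epsilon$ is small.

For Theorem 1 we work on the whole line. Let $T$ be the maximum of $\tau$ on $\Delta$. Extend $a$ and $w$ to smooth positive functions on $[0,T]\times\mathbb R$ that equal one for large $|\xi|$. Multiply the initial data by a fixed smooth cutoff, supported in $I$ and equal to one for $|\xi|\le x_*-d$.

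Conditions (2.5) and (2.6) are preserved up to constants, and the solution in $\Omega$ is unchanged. Since $\sin\varphi$ is globally Lipschitz, the extended solution exists and is smooth for $0\le s\le\kappa T$. It has compact support in $y$.

We write $\|\cdot\|$ for the norm of $L^2(a\,dy)$ and $\|\cdot\|_1$ for that of $L^1(dy)$.

### B. Transport of energy

Let $e=\frac12\varphi_s^2+\frac12(\nabla\varphi)^2+1-\cos\varphi$. Equation (3.2) implies

$$
\partial_s(wae)-\partial_y(w\varphi_s\nabla\varphi)=wa\big[\gamma(e-\varphi_s^2)-h(\nabla\varphi)^2\big],
\tag{3.3}
$$

$$
\partial_s(wa\varphi\varphi_s)-\partial_y(w\varphi\nabla\varphi)=wa\big[\varphi_s^2-(\nabla\varphi)^2-\varphi\sin\varphi\big].
\tag{3.4}
$$

Adding $\gamma/2$ times (3.4) to (3.3) cancels the leading source terms. The result is

$$
n_s+F_y=\Sigma,
\tag{3.5}
$$

with

$$
n=wa\big(e+\tfrac12\gamma\varphi\varphi_s\big),\qquad F=-w\big(\varphi_s+\tfrac12\gamma\varphi\big)\nabla\varphi,
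$$

$$
\Sigma=wa\Big[\gamma\big(1-\cos\varphi-\tfrac12\varphi\sin\varphi\big)-h(\nabla\varphi)^2+\tfrac12\varphi\,(\gamma_s\varphi_s-\nabla\gamma\,\nabla\varphi)\Big].
$$

As long as $|\varphi|\le\pi/2$, the density $n$ is comparable to $\varphi^2+\varphi_s^2+(\nabla\varphi)^2$. Hence

$$
F^2\lesssim n(\nabla\varphi)^2,\qquad |\Sigma|\lesssim\epsilon\big[(\nabla\varphi)^2+\varphi^4+\epsilon n\big]\lesssim\epsilon n .
\tag{3.6}
$$

In particular, $N=\int n\,dy\lesssim\Lambda$ for $s\le\kappa T$.

The density $n$ is thus frozen in the comoving frame if $(\nabla\varphi)^2$ and $\varphi^4$ remain much smaller than $n$ on average. Energy conservation does not ensure this, so we need a further estimate.

### C. The Bäcklund variables

Put $u=\varphi/2$, and define $v$ and $r$ by

$$
u_s=-\nabla v-\cos u\sin v,
\tag{3.7}
$$

$$
v_s=-\nabla u+\sin u\cos v+r .
\tag{3.8}
$$

At each time, (3.7) is an ordinary differential equation for $v$, which we solve with $v=0$ to the left of the support of $\varphi$. Equation (3.8) then defines $r$. On a homogeneous background $r=0$, and these equations are the Bäcklund transformation.

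For the rest of this section we assume

$$
|u|,\ |v|\le\pi/4 .
\tag{3.9}
$$

Far to the right, $\tan(v/2)\propto e^{-y}$, so all the integrals below converge. We use the notation

$$
\sigma=u^2+v^2,\quad \mathcal K=(\nabla u)^2+(\nabla v)^2,\quad K=\int\mathcal K\,a\,dy,\quad Q=\|\sigma\|^2 .
$$

We shall repeatedly need an elementary estimate. Suppose that $\nabla\psi+P\psi=S$, with $\frac12\le P\le1$ and $\psi=0$ at the left end. Multiplying by $\psi$ and integrating gives

$$
\|\psi\|_\infty+\|\psi\|+\|\nabla\psi\|\lesssim\|S\| .
\tag{3.10}
$$

Also $\|\psi\|_\infty\le2\|S\|_\infty$. Equation (3.7) has this form, with $P=\cos u\,(\sin v)/v$ and $S=-u_s$. From (3.10), and from (3.7) directly, we obtain

$$
\|\sigma\|_1\lesssim\Lambda,\qquad \|\sigma\|_\infty\lesssim\sqrt{\Lambda K},\qquad \sigma\lesssim n+\mathcal K .
\tag{3.11}
$$

Define

$$
q=1-\cos u\cos v,\qquad j=\sin u\sin v,
$$

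$$
\mathfrak h=\mathcal K-2(1-\cos u)\sin v\,\nabla v-q^2,\qquad \mathcal H=\int\mathfrak h\,a\,dy .
$$

**Lemma 1.** *Under (3.9),*

$$
|\mathcal H-K|\le\tfrac12K+Q,\qquad |\mathcal H_s|\lesssim\epsilon\,(K+Q+\epsilon^2\Lambda).
\tag{3.12}
$$

*Proof.* The first bound follows from $q\le\sigma/2$ and $u^2|v\nabla v|\le\frac12(\nabla v)^2+\frac12u^4v^2$.

For the second, we first estimate $r$. Differentiating (3.7) in $s$, and substituting (3.7) and (3.8), gives

$$
u_{ss}-\nabla^2u+\sin u\cos u=-\nabla r-r\cos u\cos v+h\nabla v .
$$

By (3.2), the left side equals $-\gamma u_s+b\nabla u$. Writing $r=-\gamma v+r_1$, we find

$$
\nabla r_1+r_1\cos u\cos v=S_1,
\tag{3.13}
$$

$$
S_1=h\nabla v-b\nabla u+v\nabla\gamma+\gamma\cos u\,(v\cos v-\sin v).
$$

The source satisfies $|S_1|\lesssim\epsilon(\sqrt{\mathcal K}+\epsilon|v|+|v|^3)$. With $B=K+Q+\epsilon^2\Lambda$, estimate (3.10) therefore gives

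$$
\|r_1\|+\|\nabla r_1\|+\|\nabla r\|\lesssim\epsilon\sqrt B .
\tag{3.14}
$$

Next, (3.7) and (3.8) imply $q_s=-\nabla j+r\cos u\sin v$. They also give the three identities

$$
\partial_s(a\mathcal K)=-2\partial_y(\nabla u\nabla v)+a\Big[2j\big((\nabla u)^2-(\nabla v)^2\big)+2\nabla v\nabla r-h\mathcal K\Big],
$$

$$
\partial_s\big[2(\cos u-1)\sin v\;v_y\big]=\partial_y\big[2(\cos u-1)\sin v\;v_s\big]+2aj\Big[(\nabla v)^2-(\nabla u)^2+\nabla q+r\nabla u\Big],
$$

$$
\partial_s(aq^2)=a\big[-2q\nabla j+2qr\cos u\sin v+hq^2\big].
$$

Add the first two and subtract the third. The terms that carry no factor $r$ or $h$ cancel or combine into total derivatives:

$$
\partial_s(a\mathfrak h)+\partial_y\mathfrak f=a\Big[2\nabla v\nabla r+2jr\nabla u-2qr\cos u\sin v-h(\mathcal K+q^2)\Big],
\tag{3.15}
$$

$$
\mathfrak f=2\nabla u\nabla v+2(1-\cos u)\sin v\;v_s-2jq .
$$

Now integrate over $y$, inserting $r=-\gamma v+r_1$ and (3.14). The four terms on the right are bounded, respectively, by constant multiples of

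$$
\epsilon\sqrt{KB},\qquad \sqrt K\,(\epsilon\sqrt Q+\|r_1\|),\qquad \epsilon Q+\sqrt Q\,\|r_1\|,\qquad \epsilon(K+Q).
$$

Each is $O(\epsilon B)$. ∎

The cancellation in (3.15) is where integrability enters. The functional $\mathcal H$ changes only at the slow rate $\epsilon$, however strong the modulational instability is.

### D. Concentration

Because the interaction is attractive, $\mathcal H$ controls $K$ only if $Q$ is controlled. We bound $Q$ by observing that energy has to travel in order to concentrate.

Divide the $y$ axis into cells of length $\kappa\delta$, and let $\bar n(y)$ be the cell average of $n(0,y)$. Conditions (2.5) and (2.6) give $0\le\bar n\lesssim\alpha^2$. Define

$$
D(s,y)=\int_{-\infty}^y(n-\bar n)\,dy',\qquad G(s)=\int nD^2\,dy .
$$

**Lemma 2.** *Under (3.9),*

$$
\|D\|_\infty^3\le3G+|N(s)-N(0)|^3,
\tag{3.16}
$$

$$
Q\lesssim\alpha^2\Lambda+\sqrt{KG}+\big(\|D\|_\infty+\|\sigma\|_\infty\big)K,
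\tag{3.17}
$$

$$
|G_s|\lesssim\alpha^2\sqrt{KG}+\big(\|D\|_\infty^2+\sqrt{\Lambda G}\big)\|\Sigma\|_1 .
\tag{3.18}
$$

*Proof.* Since $D_y\le n$, we have $D^3(y_2)-D^3(y_1)\le3G$ whenever $y_1<y_2$. Taking $y_1=-\infty$ or $y_2=\infty$ proves (3.16), because $D(-\infty)=0$ and $D(\infty)=N(s)-N(0)$.

By (3.11), $Q\lesssim\int\sigma n\,dy+\|\sigma\|_\infty K$. Substitute $n=\bar n+D_y$, integrate by parts, and use $|\nabla\sigma|\le2\sqrt{\sigma\mathcal K}$. This gives

$$
\int\sigma n\,dy\lesssim\alpha^2\Lambda+\sqrt K\Big(\int\sigma D^2dy\Big)^{1/2}.
$$

Again by (3.11), the last integral is $O(G+\|D\|_\infty^2K)$. This proves (3.17).

Finally, (3.5) gives $D_s=-F+\int_{-\infty}^y\Sigma\,dy'$. Differentiating $G$ and integrating by parts, we find that the terms containing $nFD$ cancel:

$$
G_s=-2\int\bar nFD\,dy+\int\Sigma D^2dy+2\int nD\Big(\int_{-\infty}^y\Sigma\,dy'\Big)dy .
$$

Now (3.18) follows from (3.6) and the Cauchy–Schwarz inequality. ∎

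## IV. The full nonlinear dynamics

### A. The estimate for Theorem 1

Put $Y=K+Q+G+\alpha^2\Lambda$.

*Initial values.* At $s=0$ we have $\|u\|^2\lesssim\Lambda$ and $\|u_s\|^2+\|\nabla u\|^2\lesssim\Lambda\delta^2$. Hence $\|u\|_\infty^2\lesssim\Lambda\delta$.

Applying (3.10) up to the first point where $|v|=\pi/4$ shows that there is no such point. It also gives $\|v\|_\infty^2+K\lesssim\Lambda\delta^2$.

The function $D$ vanishes at the cell boundaries, so $\|D\|_\infty\lesssim\Lambda\delta$ and $G\lesssim\Lambda^3\delta^2$. Together with (3.17), these bounds yield

$$
Y(0)\lesssim\Lambda^3\delta^2 .
\tag{4.1}
$$

*Propagation.* Let $\theta$ be a small constant. Consider the maximal initial interval in $[0,\kappa T]$ on which (3.9) holds and $\Lambda Y\le\theta$. On this interval, (3.6), (3.11) and (3.16) give

$$
\|\Sigma\|_1\lesssim\epsilon Y,\qquad |N(s)-N(0)|\lesssim\theta,\qquad \|D\|_\infty\lesssim\theta^{1/3},\qquad \|\sigma\|_\infty\lesssim\theta^{1/2}.
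$$

If $\theta$ is small enough, (3.17) and Young's inequality imply

$$
Q\le\tfrac18K+C_1(G+\alpha^2\Lambda).
$$

Combining this with $K\le2\mathcal H+2Q$ from (3.12), we get

$$
Y\le3\mathcal H+C_2(G+\alpha^2\Lambda).
$$

Since $\epsilon\le\alpha^2$, (3.12) and (3.18) give $|\mathcal H_s|+|G_s|\lesssim\alpha^2Y$. Therefore

$$
Y(s)\le C_3Y(0)+C_3\alpha^2\int_0^sY\,ds' .
$$

We have $\alpha^2s\le T\Lambda$ and $\Lambda\ge1$. Gronwall's inequality and (4.1) then give

$$
Y(s)\le\delta^2e^{C_4\Lambda}.
\tag{4.2}
$$

*Closing the argument.* If $\delta e^{C\Lambda}\le1$ with $C$ large enough, (4.2) implies $\Lambda Y\le\theta/2$. For small $\theta$, the bound on $\|\sigma\|_\infty$ implies $|u|,|v|\le\pi/8$. Both conditions defining the interval thus hold with a margin. By continuity, (4.2) holds on all of $[0,\kappa T]$.

### B. The estimate for Theorem 2

Here we work with the original solution on the slices of $\Delta$ at constant $s$. Energy flows out through the light-like sides of $\Delta$, so (3.3) gives $N\lesssim\Lambda$ on each slice.

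Solve (3.7) with $v=0$ on the left side of $\Delta$. The hypothesis and (3.10) give

$$
|u|+|v|\lesssim\eta,\qquad \|\sigma\|_1+K\lesssim\Lambda,\qquad Q\lesssim\eta^2\Lambda .
$$

In particular, (3.9) holds.

Along the left side, $v_s+\nabla v=0$. Hence $r_1=u_s+\nabla u-\sin u=O(\eta)$ there. Integrating (3.13) from this boundary value gives $\|r_1\|\lesssim\eta+\epsilon\sqrt\Lambda$.

Choose a smooth non-decreasing function $\zeta_0$ that vanishes below 1 and equals one above 2. Put

$$
\zeta=\zeta_0\Big(\frac{x_*-t-x}{d}\Big)\,\zeta_0\Big(\frac{x_*-t+x}{d}\Big),\qquad K_\zeta=\int\zeta^2\mathcal K\,a\,dy .
$$

Then $\zeta=1$ on $\Omega$, and the derivatives of $\zeta$ in $s$ and $y$ are $O(\epsilon)$. Since $t\pm x$ are null coordinates, $\zeta_s\le-|\nabla\zeta|$.

The function $\zeta r_1$ solves (3.13) with the source $\zeta S_1+r_1\nabla\zeta$, and it vanishes at the left end. By (3.10),

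$$
\|\zeta r_1\|+\|\zeta\nabla r\|\lesssim\epsilon\sqrt{B_\zeta},\qquad B_\zeta=K_\zeta+(\eta^2+\epsilon^2)\Lambda .
$$

Multiply (3.15) by $\zeta^2$ and integrate over the slice. The right side is $O(\epsilon B_\zeta)$, exactly as in Lemma 1. Derivatives of the cutoff produce the term

$$
(\zeta^2)_s\,\mathcal K+2\nabla(\zeta^2)\,\nabla u\nabla v\le0 .
$$

They also multiply $\mathfrak h-\mathcal K$ and $\mathfrak f-2\nabla u\nabla v$, both of which have $L^1$ norm $O(\eta^2\Lambda)$. Consequently,

$$
\frac{d}{ds}\int\zeta^2\mathfrak h\,a\,dy\le C\epsilon B_\zeta,\qquad \int\zeta^2\mathfrak h\,a\,dy=K_\zeta+O(\eta^2\Lambda).
$$

Initially $K_\zeta\lesssim\Lambda\delta^2$, by (2.6) and (3.10). Gronwall's inequality gives

$$
K_\zeta+Q\lesssim\Lambda(\delta^2+\eta^2).
\tag{4.3}
$$

### C. From the estimates to the locking law

Let $Y_*$ be $\alpha^2\Lambda$ plus the supremum of $\int[(\nabla\varphi)^2+\varphi^4]\,dy$ over the slices of $\Omega$. We have shown that

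$$
Y_*\lesssim\delta^2e^{C_4\Lambda}\quad\text{(Theorem 1)},\qquad Y_*\lesssim\Lambda(\delta^2+\eta^2)\quad\text{(Theorem 2)}.
$$

In both cases $Y_*\lesssim\Lambda$.

Put $\tilde\chi=\chi/(wM^2)$, regarded as a function of $(\tau,\xi)$. A ray ending in $\Omega$ lies in $\Omega$ at all earlier times. For fixed $\tau$, we can therefore test (3.5) against $\tilde\chi(\tau,\epsilon y)$ over the times $0\le s\le\kappa\tau$. Using (3.6), we get

$$
\Big|\int\tilde\chi\,\big[n(\kappa\tau,y)-n(0,y)\big]dy\Big|\lesssim\sqrt{\Lambda Y_*}\,\|\chi\|_{C^1}.
\tag{4.4}
$$

To pass from $n$ to the cosine, we use the identity

$$
e-2(1-\cos\varphi)=\tfrac12\big[\varphi_s^2-(\nabla\varphi)^2-\varphi\sin\varphi\big]+(\nabla\varphi)^2-\big[1-\cos\varphi-\tfrac12\varphi\sin\varphi\big].
$$

Integrate it against $\tilde\chi\,wa\,d\tau\,dy$. By (3.4) and an integration by parts, the first bracket contributes $O(\epsilon\Lambda\|\chi\|_{C^1})$. The remaining terms contribute $O(Y_*\|\chi\|_\infty)$.

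Furthermore, $n-wae=O(\epsilon n)$. At $s=0$, the density $n$ differs from $wM(1-\cos\varphi)$ by $O(\Lambda\delta^2)$ in $L^1(dy)$. Combining these facts with (4.4) and dividing by $2\kappa$, we obtain

$$
\iint\tilde\chi\Big\{wa(1-\cos\varphi)-\tfrac12w(\xi)M(\xi)\big[1-\cos\varphi(0,\xi)\big]\Big\}d\tau\,d\xi
=O\Big(\alpha^2\big(\sqrt{Y_*/\Lambda}+\delta^2\big)\|\chi\|_{C^1}\Big).
$$

By (3.1), $a\,d\tau\,d\xi=M^2dt\,dx$ and $a=M(\xi)X_\xi$, so the left side is exactly $\mathcal R[\chi]$. Inserting the two bounds on $Y_*$ proves Theorems 1 and 2. ∎

## V. Particular traps

The statements in this section hold in the regime and to the accuracy of the theorems.

### A. The harmonic trap

At a maximum of $M$, the ray stays at rest. Equation (2.4) then gives $X_\xi=\cosh\lambda t$, with $\lambda^2=-(\ln M)''$. For the harmonic trap $\lambda=1$. In physical units, a uniform imprint therefore gives

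$$
\overline{1-\cos\varphi}\,(t,0)\simeq\frac{1-\cos\varphi_0}{2\cosh(\omega_\parallel t/\sqrt2)} .
\tag{5.1}
$$

For a statistically uniform initial ensemble, the numerator is replaced by its average.

The hyperbolic cosine and its time constant were found in Ref. [8] for the linearised model. Theorem 1 shows that they remain valid when the nonlinearity changes the field at leading order. This explains, within our regime, the observation of Ref. [8] that $\langle\cos\varphi\rangle$ collapses as a function of $t/t_0$ while $\langle\varphi\rangle$ does not.

With non-reflecting edges, (5.1) holds at any fixed $\omega_\parallel t$, so the locking becomes arbitrarily complete. With arbitrary edges, it holds at least for $\omega_\parallel t<\pi/\sqrt2$, during which the right side falls by 60%.

The law also gives the profile away from the centre. The rays obey $\dot Z^2=(1-Z^2)(Z^2-Z_0^2)/k^2$, where $k^2=1-Z_0^2$. Their solution is

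$$
Z(t,Z_0)=\frac{Z_0}{\operatorname{dn}(t/k,\,k)},
\tag{5.2}
$$

with $\operatorname{dn}$ the Jacobi function of modulus $k$. Equations (1.1) and (5.2) determine the coherence along each ray until it enters the edge layer.

### B. Boxes, flat traps and ramps

In a box with Neumann walls, even reflection produces a solution on the line with $M=w=1$. Initial data made of finitely many box modes stay smooth under this reflection. The theorems then apply at every fixed time, with $X_\xi=1$. The coarse-grained $1-\cos\varphi$ stays at half its initial value, so the box does not lock.

For a quartic trap, $\lambda=0$ and $X_\xi(t,0)=1$. Its centre therefore shows no locking on the timescale $t_0$ either.

The ramp $f=1-Z$ has no interior maximum, so the inverted-oscillator reduction does not apply to it. Its rays are $f=f_0\cos^2\phi$, with $\phi=t/(2\sqrt{f_0})$. Hence

$$
\frac{\partial Z}{\partial Z_0}=\cos^2\phi+\phi\sin\phi\cos\phi=1-\tfrac13\phi^4+O(\phi^6).
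$$

At $Z=0$, this differs from one by less than 1% until the first signal from a wall at $Z=-1$ arrives. This agrees with the absence of drift in the ramp simulations of Ref. [8].

### C. Transverse swelling

Reference [7] proposed three-dimensional corrections as a source of the measured dependence of the damping time on the atom number. Our results allow $g$ and $J$ to be arbitrary functions of the local density. Define

$$
\Gamma=\frac{d\ln\omega_J}{d\ln\rho_0}.
$$

In a harmonic trap, local equilibrium of the background gives $g\,\partial_z\rho_0=-m\omega_\parallel^2z$. It follows that

$$
c\,\partial_z\ln\omega_J=-\Gamma\omega_\parallel^2\,z/c .
$$

Thus $\ln M$ is concave whenever $\Gamma/c$ is a positive non-increasing function of the density. Applying $c\,\partial_z$ once more at $z=0$ gives the physical locking rate

$$
\lambda/t_0=\omega_\parallel\sqrt{\Gamma}.
\tag{5.3}
$$

The strictly one-dimensional value is $\Gamma=1/2$.

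Local swelling affects the rate only through $\Gamma$. To make the rate proportional to the square root of the atom number over the range 750–4500 studied in Ref. [3], $\Gamma$ would have to vary sixfold. The experiment fitted the global mean phase, which is a different observable. Equation (5.3) therefore constrains explanations of the measured scaling without contradicting the data.

## VI. Conclusions

We have proved that the nonlinear sine-Gordon field of trapped coupled condensates locks according to the transport law (2.7). The proof extends the analytic theory from $\Lambda\ll1$ to $\Lambda$ of order $\ln\kappa$, and from the trap centre to the bulk of the cloud. It holds for individual noise realisations. At any larger $\Lambda$, the law persists as long as the field and its scaled derivatives remain small.

The proof also separates the roles of the trap and of integrability. The trap spreads the rays, which dilutes the energy. Local integrability supplies an almost conserved functional, which limits the velocity spread generated by the modulational instability.

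Several limitations remain:

- We have not computed the constant $C$. The theorems are asymptotic and do not certify the experimental amplitude $|\varphi_0|=1.3$.
- Theorem 2 is conditional. An unconditional result at fixed amplitude and $\kappa\to\infty$ would require excluding the formation of large breathers.
- The results concern the classical trajectories of the TWA rather than the exact quantum evolution. They do not determine the decay of $\langle\varphi\rangle$.
- Waves returning from reflecting edges create caustics, where the comoving frame breaks down. A nonlinear theory of the revivals is still open.

## Appendix A: Summary of parameters

For constant couplings in a harmonic trap,

$$
t_0=\frac{\sqrt2}{\omega_\parallel},\qquad \kappa=\frac{\sqrt2\,\omega_J}{\omega_\parallel},\qquad \Lambda=\kappa\varphi_0^2\quad\text{for a uniform imprint}.
$$

References [7,8] use $\omega_\parallel=2\pi\times12\ \mathrm{s}^{-1}$, $\kappa=25.5$ and $|\varphi_0|=1.3$. These values give $t_0\approx18.8$ ms and $\Lambda\approx43$, far outside the range of linearisation. The one-way sound travel time from the edge to the centre is $\pi t_0/2\approx29$ ms.
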